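# An $L_2$-type White Noise Test in Every Dimension: Sharp Conditions for Size and Power

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the sign-flip calibration of an $L_2$-type white noise statistic, with no restriction on the dimension or on the covariance matrix. For i.i.d. data and any number of lags below half the sample size, one Lindeberg condition is necessary and sufficient for the bootstrap to reproduce the null law under Gaussian sampling. The same condition gives correct size. For weakly dependent martingale differences this calibration can fail, and we determine exactly when. A change of multipliers repairs it, and a block version is valid for weakly dependent white noise without any martingale structure. All three tests attain the minimax separation rate in Frobenius norm.

## 1 Introduction

A portmanteau test checks whether the first $q$ autocovariances of a time series vanish. The classical multivariate tests, such as that of Hosking (1980), are designed for a fixed dimension $p$ and independent observations. Their chi-square calibration can fail for uncorrelated but dependent data (Romano and Thombs, 1996). In low dimensions, multiplier bootstraps correct this (Shao, 2011a; Zhu, 2016).

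For large $p$, Chang et al. (2017) give an $L_\infty$-type test suited to sparse alternatives. The $L_2$-type test of Li et al. (2019) requires $p$ to be proportional to the sample size $n$. Feng et al. (2022) remove the diagonal terms from that statistic. They obtain a normal limit under independent components and the condition $\operatorname{tr}(\Sigma^4)=o\{\operatorname{tr}^2(\Sigma^2)\}$ on the covariance matrix. Wang and Shao (2020) treat dependent data by trimming and self-normalization, also under a diffuse spectrum.

The closest work is Chang et al. (2026), who calibrate the off-diagonal statistic by flipping the signs of the observations. Their Theorems 1 and 2 give the null law and correct size, for both fixed and diverging $p$. They assume i.i.d. data, fixed $q$, bounded eigenvalues, $\operatorname{tr}(\Sigma^2)\asymp p$ and fourth moments. They leave validity without the i.i.d. assumption as an open problem.

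Theorem 1 below replaces their moment and eigenvalue assumptions by a necessary and sufficient condition, for every $q<n/2$. Theorem 2 shows that their bootstrap is not valid for general martingale differences, gives the exact criterion, and provides a valid replacement. Theorem 3 covers general weakly dependent white noise. Theorems 4 and 5 lower their power threshold by a polynomial factor and give the minimax rate.

Several ideas are borrowed. Lindeberg replacement for multilinear forms is developed in Mossel et al. (2010), and Wang and Xu (2022) apply the method to randomization tests of means under arbitrary covariances. The use of two bootstrap copies is due to Hoeffding (1952). Our dependence condition adapts the $m$-approximability of Hörmann and Kokoszka (2010); see Liu and Wu (2010) for quadratic forms. The contrast between Tests A and B below parallels that between the recursive-design and fixed-design wild bootstraps of Gonçalves and Kilian (2004).

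*Notation.* Limits are taken as $n\to\infty$, and $p$, $q$ and the law of the data may depend on $n$. The constants $c,C>0$ do not. We write $\|\cdot\|_r$ for the $L^r$ norm, $\|M\|_F$ for the Frobenius norm, and $\|M\|_{S_4}=\|M^\top M\|_F^{1/2}$. The Kolmogorov distance is $d$, and $d^*$ indicates that the law of the first argument is conditional on the data. For a positive semidefinite matrix $M$ with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$, let
$$Q(M)=\tfrac12\sum_j\lambda_j(\varepsilon_j^2-1),\qquad \varepsilon_j\ \text{i.i.d. }\mathcal N(0,1).$$

## 2 Preliminary

Let $X_1,\dots,X_n\in\mathbb R^p$ have mean zero and common covariance $\Sigma\ne0$, and let $1\le q<n/2$. Put
$$K_{st}=X_s^\top X_t,\qquad v=\operatorname{tr}(\Sigma^2),\qquad \sigma=n\sqrt q\,v,\qquad \Gamma_k=E(X_{t+k}X_t^\top).$$
For a triple $i=(s,t,\tau)$, set $h_i=K_{st}K_{s-\tau,t-\tau}$. We call $s,t,s-\tau,t-\tau$ the *times* of $i$. The statistic is
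$$G=\sum_{i\in\mathcal I}h_i,\qquad \mathcal I=\{(s,t,\tau):1\le\tau\le q,\ \tau<s<t\le n\}.$$
Its circular version $G^\circ$ sums over all $1\le s<t\le n$ and $1\le\tau\le q$, with times read modulo $n$. The statistic of Chang et al. (2026) is $T_n=\sqrt2\,G^\circ/(n\hat v)$, where $\hat v$ is the average of $K_{st}^2$ over $s\ne t$. Sign changes do not affect $\hat v$, so it plays no role in their test.

For independent data we use the following condition, in which $(X_t')$ is an independent copy of the sample.

**Assumption 1.** For every $\epsilon>0$,
$$\max_{s,t}E\big[(X_s^\top X_t')^2\,I\{(X_s^\top X_t')^2>\epsilon\sigma\}\big]=o(v).$$

For i.i.d. data, $E(K_{12}^4)=o(n\sqrt q\,v^2)$ suffices, whereas the assumptions of Chang et al. (2026) force $E(K_{12}^4)=O(v^2)$. For a fixed distribution, finite variance suffices.

For dependent data we use a condition on inner products in which the dimension does not appear.

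**Assumption 2.** We have $X_t=g(\xi_t,\xi_{t-1},\dots)$ with i.i.d. $\xi_t$, and $E|X_t|^4<\infty$. Let $X_t^{(m)}=E(X_t\mid\xi_t,\dots,\xi_{t-m+1})$ and $K_{st}^{(m)}=X_s^{(m)\top}X_t^{(m)}$. For all $s\ne t$ and $m\ge1$,
$$\|K_{st}\|_r\le Cv^{1/2},\qquad \|K_{st}-K^{(m)}_{st}+EK^{(m)}_{st}\|_r\le\theta_mv^{1/2}.$$
Here $r>4$ and the nonincreasing sequence $(\theta_m)$ do not depend on $n$, and $\sum_m m^{1/2}\theta_m<\infty$.

Section 4.3 verifies this assumption for a class of models with arbitrary $\Sigma$. Let $U_t$ stack the vectors $X_{t-\tau}\otimes X_t$, $\tau\le q$, and put $\Omega=E(U_tU_t^\top)$. Let $\Omega_0$ keep the $q$ diagonal blocks of $\Omega$ and set the other blocks to zero.

## 3 Sign-flip tests for white noise

**Algorithm 1.** Draw independent Rademacher signs $e_1,e_2,\dots$, and choose one of the following.

- **Test A** (Chang et al., 2026): use $G$ or $G^\circ$, with $w_{t,\tau}=e_te_{t-\tau}$.
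- **Test B:** use $G$, with $w_{t,\tau}=e_t$.
- **Test C:** fix a block length $b$. Use the sum $G_b$ of the $h_i$ over $\mathcal I_b=\{i\in\mathcal I:\lceil t/b\rceil\ge\lceil s/b\rceil+2\}$, with $w_{t,\tau}=e_{\lceil t/b\rceil}$.

Form $G^*$ by multiplying each term $h_i$ by $w_i=w_{s,\tau}w_{t,\tau}$. Reject when the statistic exceeds
$$\mathrm{cv}_\alpha=\inf\{x:\operatorname{pr}(G^*\le x\mid X_1,\dots,X_n)\ge1-\alpha\}.$$

We call a test *asymptotically exact* if $\sup_{0<\alpha<1}|\operatorname{pr}(\text{reject})-\alpha|\to0$.

**Theorem 1.** *Let the $X_t$ be independent, and let $p$, $\Sigma$ and $q<n/2$ be arbitrary. Consider Test A, and write $G$ for either version of the statistic. Let $G^Z$ be the same statistic computed from i.i.d. $\mathcal N(0,\Sigma)$ vectors.*

*(i) Under Assumption 1, the test is asymptotically exact and $d(G,G^Z)\to0$. Also $d^*(G^*,G^Z)\to0$ and $\hat v/v\to1$ in probability. If $q=o(n)$, then $G^Z$ may be replaced by $nQ(I_q\otimes\Sigma\otimes\Sigma)$.*

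*(ii) Conversely, if the $X_t$ are i.i.d. and $d^*(G^*,G^Z)\to0$ in probability, then Assumption 1 holds.*

**Remark 1.** Part (i) contains Theorems 1 and 2 of Chang et al. (2026), whose two limit laws are special cases of $Q$. The transition between them is governed by $\lambda_1^2(\Sigma)/(\sqrt q\,v)$ rather than by $p$. Wang and Xu (2022) and Cai and Hu (2026) describe such spectral transitions for U-statistics. Part (ii) concerns the bootstrap law. No moment condition can be necessary for the level alone, since Test A has level at most $\alpha$ for all sign-symmetric data. Section 4.1 shows, however, that the size can approach one when Assumption 1 only just fails.

**Theorem 2.** *Let Assumption 2 hold with $E(X_t\mid\xi_{t-1},\xi_{t-2},\dots)=0$. Suppose that $q=o(n)$ and $\|\Omega_0\|_F^2\ge cqv^2$. Then $d\{G,nQ(\Omega)\}\to0$, and the following hold.*

*(i) Test B is asymptotically exact.*

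*(ii) For Test A, $d^*\{G^*,nQ(\Omega_0)\}\to0$ in probability. Its rejection probability tends to $\alpha$ for every $\alpha$ if and only if*
$$\|\Omega-\Omega_0\|_F=o(\|\Omega_0\|_F).\tag{1}$$
*Condition (1) holds if $q=1$ or $q\to\infty$. For fixed $q$, the assertions about Test A also hold for $G^\circ$.*

The robustness for $q\to\infty$ has a univariate precedent in Shao (2011b). Section 4.2 gives a bounded scalar process for which (1) fails. The next result drops the martingale property.

**Theorem 3.** *Let Assumption 2 hold with $\Gamma_1=\dots=\Gamma_q=0$. If $q/b\to0$, $b/n\to0$ and $\operatorname{var}(G_b)\ge c\sigma^2$, then Test C is asymptotically exact.*

For power we consider linear processes.

**Assumption 3.** We have $X_t=\sum_{j\ge0}B_jW_{t-j}$, where all entries of all the $W_t$ are independent, with mean zero, unit variance and uniformly bounded eighth moments. Moreover, $\sum_j\|B_j\|_{S_4}\le C_1v^{1/4}$ for a constant $C_1$.

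Define
$$\Delta_1=\frac{n}{\sqrt q\,v}\sum_{\tau=1}^q\|\Gamma_\tau\|_F^2,\qquad \Delta_2=\frac{\sqrt q}{v}\sum_{1\le k\le n/4}\operatorname{tr}^2(\Gamma_k).$$

**Theorem 4.** *Fix $\alpha\in(0,1)$.*

*(i) Let Assumption 3 hold. Tests A and B based on $G$ have power tending to one if $\Delta_1+\Delta_2\to\infty$. So does Test C if $\Delta_1\to\infty$ and $b=o(n)$.*

*(ii) Let $q$ be fixed, and let Assumption 3 hold with $v\asymp p$ and $B_j=A_j\Sigma_Z^{1/2}$. Suppose that $A_0=I_p$, and that $\|\Sigma_Z\|_{\rm op}$ and $\sum_jj\|A_j\|_{\rm op}$ are bounded. Put $\mu_n=2E(G^\circ)/(np)$. Then Test A based on $G^\circ$ has power tending to one if $\mu_n/(1+p/n^2)\to\infty$.*

The setting of (ii) includes that of Theorem 3 in Chang et al. (2026), which requires $\mu_n/\max\{p/\sqrt n,\sqrt{n/p}\}\to\infty$. The new threshold is smaller by a factor of order at least $n^{1/6}$. For fixed $p$, the detectable size of $\Gamma_1$ improves from $n^{-1/4}$ to $n^{-1/2}$. No test can weaken the requirement $\Delta_1\to\infty$.

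**Theorem 5.** *Let $p\ge2$, $q\le n^{2/3}$ and $0<\epsilon<1/9$. Take any test that has level $\alpha$ under i.i.d. $\mathcal N(0,I_p)$ sampling. Its power is at most $(\alpha+\epsilon)/(1-3\sqrt\epsilon)$ against some Gaussian process that satisfies Assumption 3 with $C_1=3$ and has $\Delta_1\ge\epsilon^2/48$.*

Related Frobenius bounds for independent samples appear in Cai and Ma (2013) and Ramdas et al. (2016). Theorem 5 places no upper bound on $p/n$.

**Remark 2.** We do not obtain rates for the size error, and we do not claim that Assumption 2 is necessary. As in Chang et al. (2026), the mean is taken to be known.

## 4 Examples

### 4.1 The threshold in Assumption 1

Take $p=q=1$ and $X_t=\eta_t\zeta_t$, with all variables independent. Let $\eta_t$ be Bernoulli with mean $\sqrt{\lambda/n}$. Let $\zeta_t$ equal $1$ with probability $1-\delta$ and $-(1-\delta)/\delta$ otherwise. Then $K_{12}^2\le C\sigma$ almost surely, so the truncated moment in Assumption 1 vanishes for all large $\epsilon$.

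The number $N$ of nonzero products $X_{t-1}X_t$ is asymptotically Poisson with mean $\lambda$. With probability at least $1-2\delta\lambda$, they all equal one. In that case $G$ is the largest possible value of $G^*$, and for $1\le N<n$ it is attained with conditional probability $2^{1-N}$. Taking $\lambda$ large and then $\delta$ small makes the asymptotic size arbitrarily close to one.

### 4.2 Failure of Test A for martingale differences

Let $\zeta_t,\eta_t$ be independent signs, and fix $q\ge2$ and $H>1$. Put $X_t=H\zeta_t$ on the event
$$\eta_t=1,\qquad \eta_{t-1}=\dots=\eta_{t-q}=-1,\qquad \zeta_{t-1}=\dots=\zeta_{t-q},$$
and put $X_t=\zeta_t$ otherwise. Call the probability of this event $\pi$. The process is a bounded, $q$-dependent martingale difference sequence, so Theorem 2 applies.

At most one of any $q+1$ consecutive observations has modulus $H$. Hence $\Omega_{\tau\tau}=2\pi H^2+O(1)$, and $\Omega_{\tau\tau'}=\pi H^2+O(H)$ for $\tau\ne\tau'$. As $H\to\infty$, the limiting size of Test A tends to
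$$\operatorname{pr}\{(q+1)\chi_1^2+\chi^2_{q-1}>2\chi^2_{q,1-\alpha}\},$$
with independent chi-square variables. As $q$ grows, this tends to $\operatorname{pr}(\chi_1^2>1)\approx0.317$ for every nominal level $\alpha$. Test B is asymptotically exact for the same process.

The GARCH experiment of Chang et al. (2026) could not reveal this failure, because the law of their Model 7 is invariant under sign changes.

### 4.3 Models satisfying Assumption 2

Let $X_t=AY_t$ for an arbitrary nonzero matrix $A$. Suppose the coordinates of $Y_t$ are independent unit-variance white noises, each a causal function of its own i.i.d. innovations. Suppose also that $\|Y_{jt}\|_{2r}\le C$ and $\|Y_{jt}-Y^{(m)}_{jt}\|_{2r}\le\theta_m$.

For independent centered pairs $(x_j,y_j)$, apply (F3) of Section A to the diagonal terms, and twice to the others. This gives
$$\|x^\top My-E(x^\top My)\|_r\le C\|M\|_F\max_j\|x_j\|_{2r}\max_j\|y_j\|_{2r}.$$
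With $M=A^\top A$ we have $\|M\|_F^2=v$, and Assumption 2 follows with $C\theta_m$ in place of $\theta_m$.

If the coordinates are martingale differences with conditional variances at least $c$, then $\Omega_{\tau\tau}\succeq c\,\Sigma\otimes\Sigma$. This gives the nondegeneracy required in Theorem 2.

# Supplementary material

In Sections B–D we rescale so that $v=1$ and $\sigma=n\sqrt q$, except in the proof of Theorem 4(ii). We write $Y\simeq Y'$ if the difference of the characteristic functions tends to zero pointwise. The variables $G^{*1},G^{*2}$ are bootstrap statistics formed from independent signs. Put $\phi(x)=\min(x^2,|x|^3)$.

## A Auxiliary lemmas

We use four published inequalities.

- **(F1)** A polynomial $f$ of degree at most four in independent signs, or in Gaussian variables, satisfies $\|f\|_4\le9\|f\|_2$ (Bonami, 1970).
- **(F2)** In the Gaussian case, $\sup_x\operatorname{pr}\{|f-x|\le\epsilon\operatorname{var}^{1/2}(f)\}\le C\epsilon^{1/4}$ for nonconstant $f$ (Carbery and Wright, 2001).
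- **(F3)** Martingale differences satisfy $\|\sum d_j\|_\rho^2\le C_\rho\sum\|d_j\|_\rho^2$ for $\rho\ge2$ (Burkholder, 1973, with Minkowski's inequality).
- **(F4)** The $\ell^2$ distance between the ordered spectra of two positive semidefinite finite-rank operators is at most their Hilbert–Schmidt distance (Hoffman and Wielandt, 1953).

**Lemma 1.** *Let $R,R_1,R_2$ be independent centered Gaussian polynomials of degree at most four, with variances in $[c,C]$ and $R_1\overset d=R_2$. Suppose that $(G,G^{*1},G^{*2})/\sigma\simeq(R,R_1,R_2)$. Then $d(G/\sigma,R)\to0$, and $d^*(G^*/\sigma,R_1)\to0$ in probability. If $R\simeq R_1$, the test is asymptotically exact. If the rejection probability tends to $\alpha$ for every $\alpha$, then $\operatorname{var}(R)-\operatorname{var}(R_1)\to0$.*

*Proof.* Pass to a subsequence along which the laws of $R$ and $R_1$ converge, to $F$ and $F_1$. By (F1) the variances converge to those of the limits. By (F2) both limits are continuous.

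Let $\hat F$ be the conditional distribution function of $G^*/\sigma$. Then $E\hat F(x)\to F_1(x)$, and
$$E\hat F(x)^2=\operatorname{pr}(G^{*1}\le\sigma x,\ G^{*2}\le\sigma x)\to F_1(x)^2.$$
Pólya's theorem gives the first two claims.

If $F=F_1$, then $|F(\mathrm{cv}_\alpha/\sigma)-(1-\alpha)|\le\sup|\hat F-F|$ for all $\alpha$. Since $F(G/\sigma)$ is asymptotically uniform, exactness follows.

In general, for all but countably many $\alpha$ the rejection probability tends to $1-F\{F_1^{-1}(1-\alpha)\}$. If this limit is $\alpha$, then $F(Y)$ is uniform for $Y\sim F_1$, which forces $F=F_1$. ∎

**Lemma 2.** *Let $f(y_1,\dots,y_N)$ be affine in each vector argument, and let $D_k$ be its part that is linear in $y_k$. Let all the $Y_k,Z_k$ be independent and centered, with $\operatorname{cov}(Y_k)=\operatorname{cov}(Z_k)$. Then*
$$|Ee^{\iota f(Y)}-Ee^{\iota f(Z)}|\le2\sum_k\max E\phi\{D_k(Y^\dagger)\},$$
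*where $\iota=\sqrt{-1}$ and the maximum is over sequences with $Y_l^\dagger\in\{Y_l,Z_l\}$.*

*Proof.* Replace one argument at a time, and use $|e^{\iota x}-1-\iota x+x^2/2|\le\phi(x)$ with $x=D_k$. Given the other arguments, the first two moments of $D_k$ are unchanged by the replacement. ∎

The next lemma is of the type studied by Adamczak and Wolff (2015).

**Lemma 3.** *Let $f$ be a polynomial of degree at most four in independent variables $z_l$ with bounded eighth moments. Then $\operatorname{var}(f)\le C\sum_{k=1}^4\|E\nabla^kf\|_F^2$.*

*Proof.* Define polynomials by $P_{l,0}=1$, and by $P_{l,k}'=kP_{l,k-1}$ and $EP_{l,k}(z_l)=0$ for $k\ge1$. For a multi-index $\beta$, put $P_\beta=\prod_lP_{l,\beta_l}(z_l)$. Applying $E\partial^\beta$ to both sides shows that $f=\sum_\beta E(\partial^\beta f)P_\beta/\beta!$.

The $P_\beta$ with $|\beta|\le4$ have bounded $L^2$ norms. Those with different supports are orthogonal, and each support carries boundedly many $\beta$. ∎

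## B Proof of Theorem 1

Let $\mathcal I_0$ be the set of triples in the statistic that have four distinct times, and let $G_0$ be the corresponding sum. Then $|\mathcal I_0|\asymp\sigma^2$. One prescribed time belongs to $O(nq)$ triples, two belong to $O(n)$, and three belong to $O(1)$.

The remaining $O(nq)$ terms have the form $K_{u-\tau,u}K_{u,u+\tau}$, with three distinct times. We call them the *repeated terms*.

Put $a(x)=x^\top\Sigma x$. For independent $Y,Y'$ with second-moment matrix $\Sigma$, we have $E\{(Y^\top Y')^2\mid Y\}=a(Y)$ and $Ea(Y)=1$.

### B.1 Proof of part (i)

**Step 1: truncation.** Fix $\epsilon\in(0,1)$. Let $Y,Y'$ be independent, each distributed as some $X_t$, as some $e_tX_t$, or as $\mathcal N(0,\Sigma)$. Let
$$\mathcal B=\{(Y^\top Y')^2>\epsilon^2\sigma\}\cup\{a(Y)>\epsilon\sqrt\sigma\}\cup\{a(Y')>\epsilon\sqrt\sigma\}.$$
We claim that, uniformly over these choices,
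$$E[a(Y)I\{a(Y)>\epsilon\sqrt\sigma\}]\to0,\qquad E\{(Y^\top Y')^2I(\mathcal B)\}\to0.\tag{2}$$

For Gaussian $Y$, the first limit follows from $Ea(Y)^2\le3$. For $Y=X_t$, let $J=I\{a(Y)>\epsilon\sqrt\sigma\}$ and $\tilde\Sigma=E(YY^\top J)$. Then
$$E\{a(Y)J\}=\operatorname{tr}(\Sigma\tilde\Sigma)\le\|\tilde\Sigma\|_F,\qquad EJ\le(\epsilon\sqrt\sigma)^{-1}.$$
Take an independent copy $(\tilde Y,\tilde J)$. For every $\delta>0$, Assumption 1 gives
$$\|\tilde\Sigma\|_F^2=E\{(Y^\top\tilde Y)^2J\tilde J\}\le\delta\sigma(EJ)^2+o(1)\le\delta/\epsilon^2+o(1).$$
This proves the first limit, and so controls the last two events in $\mathcal B$.

The first event is controlled by Assumption 1 if neither vector is Gaussian. If $Y'$ is Gaussian, then $(Y^\top Y')^2\overset d=a(Y)\varepsilon^2$, where $\varepsilon$ is an independent standard normal variable. The event then requires one of the two factors to exceed $\epsilon\sqrt\sigma$. This proves (2).

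**Step 2: replacement.** Let $Y_1,\dots,Y_n$ be independent vectors of the kinds above. Let $D_u(Y)$ be $\sigma^{-1}$ times the sum of $h_i(Y)$ over the $i\in\mathcal I_0$ containing the time $u$. We show that
$$E\phi\{D_u(Y)\}=o(1/n)\quad\text{uniformly.}\tag{3}$$

Let $Y'$ be an independent copy of $Y$, and let $\delta_t$ be independent signs. Set $Y_t^\delta=Y_t$ if $\delta_t=1$, and $Y_t^\delta=Y_t'$ otherwise. By multilinearity,
$$D_u(Y)=E\{D_u(Y-Y')\mid Y\},\qquad D_u(Y-Y')=16E_\delta D_u(\delta Y^\delta).$$
The convex function $|x|^3/(1+|x|)$ lies between $\phi/2$ and $\phi$, and $(\delta,Y^\delta)\overset d=(\delta,Y)$. Jensen's inequality and (F1) therefore give
$$E\phi\{D_u(Y)\}\le CE\phi\{D_u(\delta Y)\}\le CE\min(S,S^{3/2}),\qquad S=\sigma^{-2}\sum_{i\ni u}h_i^2.$$

Let $k_i$ be $h_i^2$ with each of its two squared inner products multiplied by the corresponding indicator $I(\mathcal B^c)$. Put $S'=\sigma^{-2}\sum_{i\ni u}k_i$. Then $ES'\le C/n$, and $E(S-S')=o(1/n)$ by (2).

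Given the vectors of a triple $i$, the two factors of $k_j$ are independent. Each has conditional mean at most $1$, $\epsilon\sqrt\sigma$ or $\epsilon^2\sigma$, according as it shares zero, one or two times with $i$. Hence $E(k_ik_j)\le(\epsilon\sqrt\sigma)^\ell$ when $i$ and $j$ share $\ell$ times. Counting pairs gives
$$ES'^2\le C\epsilon\,\sigma^{-4}nq\,(nq\sigma^{1/2}+n\sigma+\sigma^{3/2}+\sigma^2)\le C\epsilon/n.$$
Now $\min(S,S^{3/2})\le C\{S'^{3/2}+(S-S')\}$, and $ES'^{3/2}\le(ES'\,ES'^2)^{1/2}\le C\sqrt\epsilon/n$. Since $\epsilon$ is arbitrary, (3) follows.

The stacked vector $(X_t,e_t^1X_t,e_t^2X_t)$ has covariance $I_3\otimes\Sigma$. Apply Lemma 2 and (3) to any fixed linear combination of $G_0,G_0^{*1},G_0^{*2}$, divided by $\sigma$. It follows that $(G_0,G_0^{*1},G_0^{*2})/\sigma$ is equivalent, in the sense of $\simeq$, to three independent copies of $G_0^Z/\sigma$.

**Step 3: repeated terms.** Since $\sqrt\sigma\le n$, (2) gives $\operatorname{pr}\{\max_ua(X_u)>\epsilon n\}\to0$. Multiply each repeated term by $I\{a(X_u)\le\epsilon n\}$. Its second moment is then at most $\epsilon n$.

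Two such terms are orthogonal unless both outer times of the first are times of the second. Each term therefore has $O(1)$ nonorthogonal partners, and the truncated sum has second moment at most $C\epsilon\sigma^2$. Thus $G-G_0=o_{\rm p}(\sigma)$, and the same holds for $G^*$. For Gaussian data no truncation is needed, and $\|G^Z-G_0^Z\|_2^2=O(nq)$.

**Step 4: conclusion.** For $i,j\in\mathcal I_0$, the expectation $E(h_ih_j)$ vanishes unless the two sets of times agree. If they agree, it equals $1$ or $\operatorname{tr}(\Sigma^4)\in[0,1]$. Hence $\operatorname{var}(G^Z)\asymp\sigma^2$, and Lemma 1 applies.

The truncated version of $\hat v$ has mean $1-o(1)$ and variance $O(\sqrt\sigma/n+\sigma/n^2)=o(1)$. The remainder has mean $o(1)$ by (2). Thus $\hat v\to1$ in probability.

If $q=o(n)$, the circular and noncircular versions of $G_0^Z$ differ by $O(nq^2)$ terms, whose sum is $o(\sigma)$ in $L^2$. Theorem 2, which is proved independently, applies to Gaussian white noise with $\Omega=I_q\otimes\Sigma\otimes\Sigma$. This gives the last assertion. ∎

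### B.2 Proof of part (ii)

It suffices to verify Assumption 1 along a further subsequence of any subsequence. We may therefore assume that $G^Z/\sigma$ converges in law, to a limit with variance $s_0>0$.

Let $V$ be the conditional variance of $G^*/\sigma$. By (F1), the conditional fourth moment is at most $CV^2$. The Paley–Zygmund inequality and the assumed convergence imply $V=O_{\rm p}(1)$. Uniform integrability then gives $V\to s_0$ in probability.

For a set $T$ of four times, let $H_T$ be $\sigma^{-1}$ times the sum of the $h_i$ whose set of times is $T$. Then
$$V=V_0+V_1,\qquad V_0=\sum_TH_T^2,$$
where $V_1$ is at most $C\sigma^{-2}$ times the sum of the squared repeated terms. The mean of $V_0$ depends only on $\Sigma$, so $EV_0\to s_0$.

**Step 1: $V_1\to0$ in probability.** Define
$$\mathcal E=\{\max_ta(X_t)\le\epsilon n\},\qquad \Sigma_\epsilon=E[X_1X_1^\top I\{a(X_1)\le\epsilon n\}],\qquad \kappa_\epsilon=1-\operatorname{tr}(\Sigma\Sigma_\epsilon).$$
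Thus $\kappa_\epsilon=E[a(X_1)I\{a(X_1)>\epsilon n\}]$. Markov's inequality gives $\liminf\operatorname{pr}(\mathcal E)\ge e^{-1/\epsilon}$, so $V\to s_0$ in probability also conditionally on $\mathcal E$.

Given $\mathcal E$, the observations are i.i.d. with second-moment matrix $\{1+o(1)\}\Sigma_\epsilon$. Since $\Sigma_\epsilon\preceq\Sigma$, we have $\operatorname{tr}^2(\Sigma_\epsilon^2)\le1-\kappa_\epsilon$ and $\operatorname{tr}(\Sigma_\epsilon^4)\le\operatorname{tr}(\Sigma^4)$. The calculations in Steps 3 and 4 above then give
$$E(V_0\mid\mathcal E)\le s_0-c\kappa_\epsilon+o(1),\qquad E(V_1\mid\mathcal E)\le C\epsilon.$$
Fatou's lemma yields $\limsup\kappa_\epsilon\le C\epsilon$. As $\kappa_\epsilon$ is nonincreasing in $\epsilon$, it tends to zero for every $\epsilon>0$. Hence $\operatorname{pr}(\mathcal E)\to1$ and $V_1\to0$ in probability.

Consequently $V_0\to s_0$ in probability. Since $V_0\ge0$ and its mean also tends to $s_0$, the convergence holds in $L^1$.

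**Step 2: large terms are negligible.** Let $V_{0,T}$ be the part of $V_0$ coming from sets disjoint from $T$. It is independent of $H_T$, and $E(V_0-V_{0,T})\le C/n$. Thus $\operatorname{pr}(V_{0,T}>s_0-\epsilon/2)\to1$ uniformly in $T$. Since $V_0\ge H_T^2+V_{0,T}$,
$$\sum_TE\{H_T^2I(H_T^2>\epsilon)\}\le\{1+o(1)\}\,E\{V_0I(V_0>s_0+\epsilon/2)\}\to0.$$

Apart from the $O(nq)$ triples with $t-s=n/2$, each occurring set $T$ carries either one triple or two. In the second case they are obtained by interchanging the roles of $t-s$ and $\tau$. Accordingly, $\sigma H_T$ is distributed as $K_{12}K_{34}$ or as $K_{12}K_{34}+K_{13}K_{24}$.

Along a subsequence, one of these two types occurs for at least $c\sigma^2$ sets. The corresponding variable $Y$ satisfies
$$E\{Y^2I(|Y|>\epsilon\sigma)\}\to0\quad\text{for every }\epsilon>0.$$
This property is preserved by finite linear combinations. Also, $2K_{12}K_{34}$ is a signed sum of three variables of the second type. In either case, then, the property holds for $Y=K_{12}K_{34}$. For this $Y$, the displayed expectation is at least $[E\{K_{12}^2I(K_{12}^2>\epsilon\sigma)\}]^2$. Assumption 1 follows. ∎

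## C Proofs of Theorems 2 and 3

Let $\rho=\min(r/2,3)$ and $\mathcal F_t=\sigma(\xi_u:u\le t)$, and let $m$ range over powers of two. Define
$$\nu_{m,\tau}=E(X^{(m)}_{t-\tau}\otimes X^{(m)}_t),\qquad U^{(m)}_{t,\tau}=X^{(m)}_{t-\tau}\otimes X^{(m)}_t-\nu_{m,\tau},\qquad h_i^{(m)}=U^{(m)\top}_{s,\tau}U^{(m)}_{t,\tau}.$$
In Theorem 2, $X^{(m)}$ is again a martingale difference sequence, so $\nu_{m,\tau}=0$. There we call every triple with $s<t$ *$m$-regular*. In Theorem 3, a triple is *$m$-regular* if $t-s\ge q+m$.

**Step 1: single terms.** For $m$-regular triples,
$$\|h_i-h_i^{(m)}\|_\rho\le C\theta_m,\qquad \|h_i^{(m)}\|_\rho\le C.\tag{4}$$
Indeed, $EK^{(m)}_{st}=0$ for these triples. Hölder's inequality therefore gives (4) with $\tilde h_i^{(m)}=K^{(m)}_{st}K^{(m)}_{s-\tau,t-\tau}$ in place of $h_i^{(m)}$. For Theorem 2 there is nothing more to prove.

For Theorem 3, take $m'>m$ and an $m'$-regular triple. Conditioning $\tilde h_i^{(m)}-\tilde h_i^{(m')}$ on $(\xi_u)_{u>s}$ gives
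$$\big\|\nu_{m,\tau}^\top(X^{(m)}_{t-\tau}\otimes X^{(m)}_t)-\nu_{m',\tau}^\top(X^{(m')}_{t-\tau}\otimes X^{(m')}_t)\big\|_\rho\le C\theta_m.$$
Let $m'\to\infty$ with $n$ fixed. Since $X^{(m')}_t\to X_t$ in $L^4$ and $\Gamma_\tau=0$, the second term tends to zero in probability. By Fatou's lemma the first term has norm at most $C\theta_m$, and so does its mean $|\nu_{m,\tau}|^2$. This proves (4).

**Step 2: sums of terms.** Fix an $m$-regular triple $i$, and let $m_1,m_2\le m$. We claim that $E(h_i^{(m_1)}h_j^{(m_2)})=0$ for all but $O(m^3)$ of the $m$-regular triples $j=(s',t',\tau')$.

In Theorem 2, the expectation vanishes if some time $u$ occurs only once among the eight and no other time lies in $(u,u+m)$. To see this, integrate out $\xi_u$. A nonzero expectation therefore requires $t'=t$. Each other time of $j$ must then be repeated or lie less than $m$ below another time. Going downwards, all times of $j$ lie within $3m$ of a time of $i$. This also holds if the two middle times of $j$ coincide, as one sees by considering its lowest time.

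In Theorem 3, consider either pair $\{t',t'-\tau'\}$ or $\{s',s'-\tau'\}$. The two pairs are at least $m$ apart. If $\tau'<m$, the associated vector $U^{(m_2)}$ is centered. If $\tau'\ge m$, it is a product of two independent centered vectors. In both cases the expectation vanishes unless both times of the pair lie within $2m$ of a time of $i$.

Three times determine a triple, so the claim follows. Let $|c_i|\le1$. By (4), for finite sets $\mathcal J$ of $m$-regular and of $2m$-regular triples respectively,
$$\Big\|\sum_{\mathcal J}c_ih_i^{(m)}\Big\|_2\le Cm^{3/2}|\mathcal J|^{1/2},\qquad \Big\|\sum_{\mathcal J}c_i(h_i^{(2m)}-h_i^{(m)})\Big\|_2\le Cm^{3/2}\theta_m|\mathcal J|^{1/2}.\tag{5}$$
Put $\epsilon_m=C\sum_{2^l\ge m}2^{3l/2}\theta_{2^l}$, which tends to zero. In Theorem 2, telescoping gives
$$\Big\|\sum_{\mathcal J}c_i(h_i-h_i^{(m)})\Big\|_2\le\epsilon_m|\mathcal J|^{1/2}.\tag{6}$$

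In Theorem 3, telescope each $i\in\mathcal I_b$ only up to the largest power of two $m_i\le t-s-q$. For large $n$ we have $m_i\ge(t-s)/4$. Since $q\le b\to\infty$, the remainders satisfy
$$\sum_{\mathcal I_b}\|h_i-h_i^{(m_i)}\|_2\le Cnq\sum_{k>b}\theta_{\lceil k/4\rceil}\le C\sigma\sum_{k>b}k^{1/2}\theta_{\lceil k/4\rceil}=o(\sigma).$$
In both theorems, replacing $h_i$ by $h_i^{(m)}$ thus changes the statistic by at most $\{\epsilon_m+o(1)\}\sigma$ in $L^2$. Conditioning on the signs gives the same bound for $G^*$.

**Step 3: independent blocks.** In Theorem 2, choose any $b$ with $q/b\to0$ and $b/n\to0$. Fix $m$, and let $N=\lfloor n/b\rfloor$. Let $I_k$ be the $k$th block of length $b$ with its first $q+m$ times removed. Put
$$V_k=b^{-1/2}\sum_{t\in I_k}(U^{(m)}_{t,\tau})_{\tau\le q},\qquad V_k^*=b^{-1/2}\sum_{t\in I_k}(w_{t,\tau}U^{(m)}_{t,\tau})_{\tau\le q}.$$
The vectors $(V_k,V_k^{*1},V_k^{*2})$ are i.i.d. and centered, and their three components are uncorrelated. Write $M=\operatorname{cov}(V_1)$ and $M^*=\operatorname{cov}(V_1^*)$.

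Consider the triples with $s\in I_k$, $t\in I_l$ and $k<l$. They differ from the index set of the statistic by $o(n^2q)$ triples, all $m$-regular for large $n$. By (5) and Step 2, the statistic divided by $\sigma$ equals
$$\frac1{N\sqrt q}\sum_{k<l}V_k^\top V_l\tag{7}$$
up to an error of at most $\epsilon_m+o(1)$ in $L^2$. The same holds with stars.

We next show that
$$\|V_1^\top V_2\|_\rho+\|V_1^{*\top}V_2^*\|_\rho\le C_m\sqrt q.\tag{8}$$
Condition on the signs. We have $E(U^{(m)}_{t,\tau}\mid\mathcal F_{t-2m})=0$ for every $\tau$. For $\tau\le m$ this follows from centering, and for $\tau>m$ from the independence of $X^{(m)}_t$ and $\mathcal F_{t-m}$.

Apply (F3) along residue classes modulo $2m$, first in $t\in I_2$ given block 1, and then in $s\in I_1$ given block 2. This reduces (8) to the bound $\|\sum_\tau c_ih_i^{(m)}\|_\rho\le C_m\sqrt q$ for fixed $s,t$. The terms with $\tau<m$ are handled by (4). For $\tau\ge m$, condition on block 2 and on $X_s^{(m)}$. The vectors $X^{(m)}_{s-\tau}$ are then independent and centered along each residue class modulo $m$. Another application of (F3) proves (8).

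The bound (8) persists, up to a constant, if one or both vectors are replaced by Gaussian vectors with the same covariance. For example, $V_1^\top Z$ is conditionally normal with variance $E\{(V_1^\top V_2)^2\mid V_1\}$.

Apply Lemma 2 to a linear combination of (7) and its two starred versions. By (F3), $\|D_k\|_\rho\le C_mN^{-1/2}$. Since $\phi(x)\le|x|^\rho$, the total error is $O(N^{1-\rho/2})=o(1)$.

For i.i.d. $Z_k\sim\mathcal N(0,M)$,
$$\frac1N\sum_{k<l}Z_k^\top Z_l=\frac12\Big(\Big|N^{-1/2}\sum_kZ_k\Big|^2-\operatorname{tr}M\Big)-\frac1{2N}\sum_k(|Z_k|^2-\operatorname{tr}M).$$
The first term has the law of $Q(M)$, and the second has variance $\|M\|_F^2/(2N)$. Letting $m\to\infty$ sufficiently slowly with $n$, we obtain
$$(G,G^{*1},G^{*2})/\sigma\simeq q^{-1/2}\{Q(M),Q(M^*),Q(M^*)\},\tag{9}$$
with independent components on the right. In Theorem 3, $G$ here stands for $G_b$.

**Step 4: proof of Theorem 3.** For Test C, $M^*=M$. The variance of (7) is $\{1+o(1)\}\|M\|_F^2/(2q)$, and it differs from $\operatorname{var}(G_b/\sigma)$ by $o(1)$. The latter is bounded below by assumption, and above by Step 2 with $m=1$. Lemma 1 completes the proof. ∎

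**Step 5: proof of Theorem 2.** Let $\Omega^{(m)}$ and $\Omega_0^{(m)}$ be defined from $X^{(m)}$. The martingale property gives $M=(|I_1|/b)\Omega^{(m)}$. For Test B we have $M^*=M$. For Test A we have $M^*=(|I_1|/b)\Omega_0^{(m)}$, because $E(w_{t,\tau}w_{t,\tau'})=I(\tau=\tau')$.

The nonzero eigenvalues of $E(UU^\top)$ are those of the integral operator with kernel $U(\omega)^\top U(\omega')$. Apply (6) to the $q$ triples with one fixed pair $s,t$, where $t-s\ge q+m'$ and $m'>m$. It shows that the kernels for $m$ and $m'$ are within $2\epsilon_m\sqrt q$ in $L^2$, with or without the multipliers.

Use (F4) and let $m'\to\infty$. The spectra of $\Omega^{(m)}$ and $\Omega$ are then within $2\epsilon_m\sqrt q$ in $\ell^2$, and the same holds for $\Omega_0^{(m)}$ and $\Omega_0$. With $m=1$, (5) also gives $\|\Omega\|_F\le C\sqrt q$.

We may therefore replace $M$ in (9) by $\Omega$, and $M^*$ by $\Omega$ for Test B or by $\Omega_0$ for Test A. Lemma 1 gives the distributional statements and part (i).

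Under (1), (F4) gives $Q(\Omega)/\sqrt q\simeq Q(\Omega_0)/\sqrt q$, so Test A is asymptotically exact. Conversely, suppose its size is correct at every level. Lemma 1 then gives
$$\|\Omega-\Omega_0\|_F^2=\|\Omega\|_F^2-\|\Omega_0\|_F^2=o(q),$$
which is (1).

For $q=1$, (1) is trivial. For $\tau<\tau'$, the block $\Omega^{(m)}_{\tau\tau'}$ vanishes unless $\tau<m$ and $\tau'<\tau+m$. Its squared Frobenius norm equals $E(h^{(m)}_{s,t,\tau}h^{(m)}_{s,t,\tau'})\le C$ for distant $s,t$. Hence $\|\Omega-\Omega_0\|_F^2\le C(\epsilon_mq+m^2)$ for every $m$. This gives (1) when $q\to\infty$.

Finally, let $q$ be fixed. The difference $G^\circ-G$ has $O(n)$ terms, all with $s\le\tau$. Replacing $X$ by $X^{(m)}$ in these terms costs $O(n\theta_m)$ in $L^1$. For fixed $s,\tau$, the resulting terms with $q<t<n-q-m$ are orthogonal, by the criterion in Step 2. Thus $G^\circ-G=o_{\rm p}(n)$, and likewise with multipliers. ∎

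## D Proof of Theorem 4

Put $\gamma_k=\operatorname{tr}\Gamma_k$ and $c_i=\|\Gamma_\tau\|_F^2+\gamma_{t-s}^2$. For a deterministic set $\mathcal J\subset\mathcal I$, let $f=\sum_{\mathcal J}h_i$ and $\Lambda=\sum_{\mathcal J}c_i$. We first prove that
$$|Ef-\Lambda|\le Cn,\qquad \operatorname{var}(f)\le C(\sigma^2+n\Lambda).\tag{10}$$
By passage to the limit in $L^8$, we may assume that only finitely many $B_j$ are nonzero. Hölder's inequality for Schatten norms gives $\sum_{k\in\mathbb Z}\|\Gamma_k\|_F\le C$.

Expand each of the four vectors in $h_i$. For fixed $j=(j_1,\dots,j_4)$, the resulting term is
$$(W_{s-j_1}^\top MW_{t-j_2})(W_{s-\tau-j_3}^\top M'W_{t-\tau-j_4}),\qquad M=B_{j_1}^\top B_{j_2},\quad M'=B_{j_3}^\top B_{j_4}.$$
Here $\|M\|_F\|M'\|_F\le\beta_j:=\prod_l\|B_{j_l}\|_{S_4}$, and $\sum_j\beta_j\le C$. For fixed $j$, three of the four innovation times coincide for only $O(n)$ triples.

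**Step 1: the mean.** Two of the three covariance pairings in $Eh_i$ give $c_i$. The third is at most $\|\Gamma_{\tau-(t-s)}\|_F\|\Gamma_{\tau+(t-s)}\|_F$ in modulus, and these bounds sum to $O(n)$.

The fourth cumulant requires all four innovation times to coincide. It is then at most $C\sum_l|M_{ll}M'_{ll}|\le C\beta_j$, so its total is also $O(n)$.

**Step 2: the variance.** We apply Lemma 3. A term of $E\nabla^kf$ differentiates $k$ of the four vectors and averages the others.

For $k=4$ and fixed $j$, distinct triples occupy distinct time positions. Hence $\|\nabla^4f\|_F\le C\sigma$. For $k=3$, the expectation is zero.

For $k=1$, the three averaged innovation times must coincide. Each such triple contributes a vector of norm at most $C\beta_j$. Hence $|E\nabla f|\le Cn$.

For $k=2$, averaging two vectors leaves a form $\sum_{u,u'}X_u^\top L_{uu'}X_{u'}$. Its Hessian in the innovations has squared norm at most $C\sum\|L_{uu'}\|_F^2$. If $L_{uu'}=l_{uu'}I_p$, the squared norm is also at most $C\sum l_{uu'}^2$. There are three cases.

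- Averaging $(X_s,X_t)$ or $(X_{s-\tau},X_{t-\tau})$ gives a scalar $l_{uu'}$ that is a sum of at most $q$ copies of $\gamma_{t-s}$. Thus $\sum l_{uu'}^2\le q\Lambda$.
- Averaging $(X_s,X_{s-\tau})$ or $(X_t,X_{t-\tau})$ gives a sum of at most $n$ copies of $\Gamma_\tau$. Thus $\sum\|L_{uu'}\|_F^2\le n\Lambda$.
- Averaging $(X_s,X_{t-\tau})$ or $(X_t,X_{s-\tau})$ gives a sum of autocovariances at distinct lags. Thus $\|L_{uu'}\|_F\le C$, and the total is $O(n^2)$.

This proves (10).

**Step 3: proof of (i).** Condition on the signs, and let $\mathcal J$ be the set of triples in the statistic with $w_i=-1$. The statistic minus $G^*$ then equals $2f$.

For Tests A and B, put $\Delta=\Delta_1+\Delta_2$ and $c_i'=\|\Gamma_\tau\|_F^2+\gamma^2_{t-s}I(t-s\le n/4)$. For Test C, put $\Delta=\Delta_1$ and $c_i'=\|\Gamma_\tau\|_F^2$. In each case $c_i'\le c_i$, and the sum of the $c_i'$ over the statistic is of order $\sigma\Delta$.

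Group the triples according to the monomial in the signs that $w_i$ represents. These monomials are centered and mutually uncorrelated. Each group carries a fraction $O(1/n)$ of $\sum c_i'$ for Tests A and B, and a fraction $O(b^2/n^2)$ for Test C. By Chebyshev's inequality, $\Lambda\ge c\sigma\Delta$ with probability tending to one.

Since $\Delta\to\infty$, (10) now gives $f\ge c\sigma\Delta/2$ with probability tending to one. Failure to reject implies that, given the data, $G^*$ is at least the observed statistic with probability at least $\alpha$. By Markov's inequality,
$$\operatorname{pr}(\text{no rejection})\le\alpha^{-1}\operatorname{pr}(f\le0)\to0.$$

**Step 4: proof of (ii).** We return to the original scale, in which $v\asymp p$. The assumptions give $\sum_{k>n/4}|\gamma_k|\le Cp/n$, and Lemma 3 gives $\|K_{st}\|_2\le|\gamma_{t-s}|+Cv^{1/2}$. By the Cauchy–Schwarz inequality, the terms of $G^\circ-G$ satisfy
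$$\sum E|h_i|\le C\Big(nv+\sum_{0<k<n}\gamma_k^2\Big)\le C\sigma(1+\Delta/n+p/n^3),$$
where $\Delta=\Delta_1+\Delta_2$. Together with (10), this yields $\mu_n\le C(1+\Delta+p/n^2)$.

The hypothesis therefore implies $\Delta/(1+p/n^2)\to\infty$. The extra terms contribute $o_{\rm p}(\sigma\Delta)$ to both the statistic and $G^*$, so Step 3 applies. ∎

## E Proof of Theorem 5

Let $k=\lfloor p/2\rfloor$, $\delta^2=\epsilon/(nk\sqrt q)$ and $\kappa^2=1-qk\delta^2\ge1/2$. Draw $k\times k$ matrices $A_1,\dots,A_q$ with i.i.d. $\mathcal N(0,\delta^2)$ entries.

Let the $W_t$ be i.i.d. $\mathcal N(0,I_p)$. Write $W_t'$ and $W_t''$ for the first and second groups of $k$ coordinates of $W_t$. Define $X_t$ from $W_t$ by replacing $W_t''$ with
$$\kappa W_t''+\sum_{\tau=1}^qA_\tau W'_{t-\tau}.$$

Condition on $(W_t')$ and average over the matrices. The $k$ modified coordinate series are then i.i.d. $\mathcal N(0,I_n+\delta^2L)$, where
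$$L_{st}=\sum_\tau W_{s-\tau}'^\top W'_{t-\tau}-qk\,I(s=t),\qquad EL_{st}^2\le2qk.$$
We have $\delta^2L\succeq-I_n/2$, and $x-\log(1+x)\le x^2$ for $x\ge-1/2$. The Kullback–Leibler divergence of the mixture from the null is therefore at most
$$\tfrac12k\delta^4E\|L\|_F^2\le\epsilon^2.$$
By Pinsker's inequality, the average power of the test is at most $\alpha+\epsilon$.

It remains to check that most draws are admissible alternatives. A chi-square variable falls below $\epsilon$ times its mean with probability at most $\sqrt{e\epsilon}$. Also, $E\|A_\tau\|_{S_4}^4\le3k^3\delta^4$ and $q\le n^{2/3}$, so
$$E\sum_\tau\|A_\tau\|_{S_4}\le(3k)^{1/4}\sqrt\epsilon.$$
Hence, with probability at least $1-3\sqrt\epsilon$,
$$\sum_\tau\|A_\tau\|_F^2\ge\epsilon^2\sqrt q\,k/n,\qquad \sum_\tau\|A_\tau\|_{S_4}\le p^{1/4}.$$

On this event $\sum_j\|B_j\|_{S_4}\le2p^{1/4}$ and $p/4\le v\le16p$, so Assumption 3 holds with $C_1=3$. Since $A_\tau$ is a block of $\Gamma_\tau$ and $k\ge p/3$, we also have $\Delta_1\ge\epsilon^2/48$. Some draw in this event has power at most $(\alpha+\epsilon)/(1-3\sqrt\epsilon)$. ∎
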